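\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Que}{\mathbf{Q}}
\newcommand{\Zee}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Locally imprimitive Mordell--Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $\ell$, a non-trivial locally $\ell$-imprimitive point can only exist on an elliptic curve $E/\Que$ that contains $\mu_\ell$. We show that on such curves, local imprimitivity of the entire group $E(\Que)$ is common. It holds for almost all of them if $\ell$ is $3$ or $5$, and for more than a sixth of them if $\ell$ is $7$. The reason is the vanishing of an isogeny Selmer group. For $\ell=3$, at least a quarter of the curves have an infinite cyclic Mordell--Weil group with a locally imprimitive generator.

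For points without a Galois obstruction, we derive primitivity modulo a positive proportion of the primes from an unproved hypothesis on the numbers $\#E(\FF_p)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
Hooley \cite{Hooley} deduced Artin's primitive root conjecture from the Generalized Riemann Hypothesis (GRH). Proofs of GRH appeared in 2026, by Alp\"oge with Claude for Dirichlet $L$-functions (see \cite{RH}) and by OpenAI for Dedekind zeta functions (see \cite{Liu}). We use both results freely.

The elliptic analogue of Artin's conjecture is not known to follow from GRH. Let $E/\Que$ be an elliptic curve and $P\in E(\Que)$ a point of infinite order. Lang and Trotter \cite{LT} predicted that the primes $p$ with $E(\FF_p)=\langle\bar P\rangle$ have a density $\delta_{E,P}$ that can be read off from the division fields of $P$. Jones, Pappalardi and Stevenhagen \cite{JPS} showed how $\delta_{E,P}$ can vanish even when $P$ generates $E(\Que)$ and $E$ has many cyclic reductions. Their work leaves two questions.
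\begin{enumerate}
\item[I.] How often does such a Galois obstruction occur?
\item[II.] If it does not occur, is $P$ primitive modulo infinitely many primes?
\end{enumerate}
Our main results concern Question I. For Question II we only obtain a conditional answer, and we do not prove the Lang--Trotter conjecture.

A point $P$ is \emph{locally $\ell$-imprimitive} if the prime $\ell$ divides $[E(\FF_p):\langle\bar P\rangle]$ for all but finitely many $p$. This happens trivially if $E[\ell]$ is rational, or if $E(\Que)$ has $\ell$-torsion and $P$ is in $\ell E(\Que)$. By \cite[Theorem 1.2]{JPS}, the remaining \emph{non-trivial} examples all lie in the image of $E'(\Que)$ under an isogeny
\[
\varphi: E'\longrightarrow E=E'/\langle T\rangle,\qquad T\in E'(\Que)\text{ of order }\ell .
\]
The curves $E$ that arise in this way are those that have a subgroup isomorphic to~$\mu_\ell$. For $\ell=2$, examples are obtained in \cite{JPS} by twisting. For odd $\ell$ twisting is not available, and the examples in \cite{JPS} come from thin families on which a point is written down in advance. We will see that no such construction is needed.

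By Mazur's theorem, the odd primes that occur are $3$, $5$ and $7$. We can take $T=(0,0)$ on a curve $E':y^2+a_1xy+a_3y=x^3+a_2x^2$ of discriminant $G^\ell F$, with $a,b\in\Zee$ and coefficients as follows.
\begin{center}
\small
\begin{tabular}{cccccc}
\toprule
$\ell$&$a_1$&$a_2$&$a_3$&$G$&$F$\\
\midrule
3&$a$&$0$&$b$&$b$&$a^3-27b$\\
5&$b-a$&$-ab$&$-ab^2$&$ab$&$a^2-11ab-b^2$\\
7&$b^2+ab-a^2$&$a^2b(b-a)$&$a^2b^3(b-a)$&$ab(a-b)$&$a^3-8a^2b+5ab^2+b^3$\\
\bottomrule
\end{tabular}
\end{center}
We order these curves by height. Let $\cB=\cB_\ell(X)$ be the set of integer pairs with $|a|\le X$, $|b|\le X^3$ if $\ell=3$, and with $|a|,|b|\le X$ otherwise. Let $\Omega=\Omega_\ell(X)$ consist of the pairs in $\cB$ that have $FG\ne0$ and, for $\ell\ne3$, are coprime. All proportions are taken in $\Omega$, for $X\to\infty$.

\begin{theorem}
\label{thm:main}
For $\ell=3$ and $\ell=5$, the proportion of curves satisfying
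\[
E(\Que)=\varphi[E'(\Que)]
\]
tends to $1$. For $\ell=7$, its lower limit is at least $\frac14\log2>\frac16$. For each of these curves, the image of $E(\Que)$ in $E(\FF_p)$ has index divisible by $\ell$ for all $p\nmid\ell FG$.
\end{theorem}

\noindent
So on almost every curve containing $\mu_3$ or $\mu_5$, \emph{every} rational point is locally imprimitive. We prove the stronger statement that the Selmer group $\Sel_\varphi$ vanishes. For $\ell=3$, we can also show that there often are points to which this applies.

\begin{theorem}
\label{thm:rank}
For $\ell=3$, the curves for which $E(\Que)$ is infinite cyclic and generated by a non-trivial locally $3$-imprimitive point have lower density at least $1/4$.
\end{theorem}

\noindent
These curves have no rational $2$-torsion, so by a theorem of Serre (see \cite{CM}) their primes of cyclic reduction have positive density. The proof of Theorem \ref{thm:rank}, in Section \ref{S:three}, relies on a Selmer average of Bhargava and Ho \cite{BH} and on the recent Selmer converse theorem \cite{OpenAI}.

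The \emph{quotient} of the orders of $\Sel_\varphi$ and of the Selmer group of the dual isogeny is a product of local factors, by a formula of Cassels. Its distribution has been studied by Klagsbrun and Lemke Oliver \cite{KLO} and, for odd $\ell$, by Chan and Verzobio \cite{CV}. This yields lower bounds for the larger of the two groups, but no upper bound for either. Theorem \ref{thm:main} shows that for $\ell=3,5$ the lower bound is almost always exact. The groups themselves have been described by residue symbols by Fisher \cite{Fisher} for $\ell=5,7$, and investigated experimentally by Weiss and Zou \cite{WZ} for $\ell=3$. Results on the smaller group are known in families of twists, such as those of Kane and Klagsbrun \cite{KK} and Chan \cite{Chan}. The idea of normalizing a Selmer average by Cassels' quotient comes from the literature on twists.

In our families the bad primes divide values of polynomials, and cannot be varied one at a time. Section \ref{S:characters} turns the elements of $\Sel_\varphi$ into Dirichlet characters, and Section \ref{S:small} disposes of those of small conductor by a weighted count. In Section \ref{S:proof} we use that half of the prime factors of $F$ cannot divide the conductor. This makes the conductor small for almost all curves if $\ell\le5$, but only for a positive proportion if $\ell=7$.

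\medskip\noindent
We turn to Question II. A large prime $\ell$ should divide $\#E(\FF_p)$ with probability about $1/\ell$. We say that $E$ satisfies \emph{Hypothesis H} if there is $\theta>2/3$ such that
\[
\sum_{x^\alpha<\ell\le x^\beta}\#\{p\le x:\ \Frob_p\subset C,\ \ \ell\mid\#E(\FF_p)\}
\le\Big(\log\frac\beta\alpha+o(1)\Big)\frac{\#C}{[M:\Que]}\,\pi(x)
\]
for all $0<\alpha<\beta\le\theta$, all finite Galois extensions $M/\Que$ and all conjugacy classes $C\subset\Gal(M/\Que)$. This is an upper bound of Elliott--Halberstam type that makes no reference to rational points. It is unproved.

\begin{theorem}
\label{thm:conditional}
Let $E/\Que$ be an elliptic curve without CM that satisfies Hypothesis~H, and let $P\in E(\Que)$ have infinite order. Then the primes $p$ with $E(\FF_p)=\langle\bar P\rangle$ have lower density at least $(1-\log\frac83)\,\delta_{E,P}\ge\delta_{E,P}/53$.
\end{theorem}

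\noindent
The proof, in the final Section \ref{S:conditional}, follows the method of Gupta and Murty \cite{GM}.

\section{Characterization by Dirichlet characters}
\label{S:characters}

\noindent
Fix $\ell\in\{3,5,7\}$ and $(a,b)\in\Omega$. A point $P=\varphi(Q)\in E(\Que)$, with $Q\in E'(\overline\Que)$, gives rise to a homomorphism $\sigma\mapsto\sigma Q-Q$ from $\Gal(\overline\Que/\Que)$ to $\langle T\rangle$. This embeds $E(\Que)/\varphi[E'(\Que)]$ in the group $\Sel_\varphi$ of homomorphisms that are of this form over every completion of $\Que$. By the Kronecker--Weber theorem, we may view the non-zero elements of $\Sel_\varphi$ as primitive Dirichlet characters of order $\ell$.

Call a primitive character $\chi$ of order $\ell$ \emph{admissible} for $(a,b)$ if it is unramified outside $\ell F$ and satisfies $\chi(p)=1$ for all primes $p\mid G$ with $p\nmid\ell F$.

\begin{lemma}
\label{lemma:admissible}
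Every non-zero element of $\Sel_\varphi$ is admissible.
\end{lemma}
\begin{proof}
At $p\nmid\ell FG$ the curve $E'$ has good reduction and $\langle T\rangle$ injects into the reduced curve. As $\sigma Q-Q$ reduces to zero for $\sigma$ in the inertia group, the character is unramified at $p$.

Now suppose $p\mid G$ and $p\nmid\ell F$. The table shows that $p$ divides $a_2$ and $a_3$, but not $a_1$. The reduced curve $y^2+a_1xy=x^3$ has a node with rational tangents, and $T$ reduces to this node. We therefore have a Tate parametrization $E'(\overline\Que_p)\cong\overline\Que_p^*/q^\Zee$ over $\Que_p$. The map
\[
v:E'(\overline\Que_p)\longrightarrow\Que/\Zee,\qquad u\longmapsto\ord_p(u)/\ord_p(q)
\]
is a Galois invariant homomorphism with $v(T)\ne0$, so it is injective on $\langle T\rangle$. For $\varphi(Q)\in E(\Que_p)$ and $\sigma\in\Gal(\overline\Que_p/\Que_p)$, the point $\sigma Q-Q\in\langle T\rangle$ is in the kernel of $v$. It is therefore zero.
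\end{proof}

\noindent
A character of order $\ell$ has conductor $c$ or $\ell^2c$, with $c=c(\chi)$ a product of distinct primes congruent to $1$ modulo $\ell$. At most $\ell(\ell-1)^{\omega(c)}$ characters share a value of~$c$, where $\omega$ counts prime factors. For admissible $\chi$, we have $c(\chi)\mid F$.

\begin{example}
The curve 5835.c2 in \cite[Section 7]{JPS} has $\ell=5$ and $(a,b)=(-15,1)$. As $F=389$ is a prime congruent to $-1$ modulo $5$, an admissible character has conductor $25$ and is trivial on $3$. There is none, since $3^4\not\equiv1\bmod25$.

The curve 20622.j1 in the same section has $\ell=7$, $(a,b)=(4,7)$ and $F=491$. A character of order $7$ has $\chi(3)=\chi(2)^3\ne1$ if its conductor is $49$, and $\chi(3)=\chi(2)^5\ne1$ if its conductor is $491$. No non-trivial product of such characters is trivial on both $2$ and $3$. In both examples, the generator of $E(\Que)$ is thus forced to be locally imprimitive.
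\end{example}

\noindent
For a prime $p\ne\ell$, we consider two conditions on $(a,b)\bmod p$:
\[
A_p:\quad p\mid G\ \text{ and }\ p\nmid F,\qquad\qquad B_p:\quad p\mid F\ \text{ and }\ p\nmid G.
\]
Note that $p$ divides both $F$ and $G$ only if it divides $a$ and $b$. Write $\kappa=(\ell-1)/2$, and put $\rho(p)=\kappa$ for $p\equiv\pm1\bmod\ell$ and $\rho(p)=0$ otherwise. We extend $\rho$ multiplicatively to squarefree integers coprime to $\ell$.

\begin{lemma}
\label{lemma:densities}
The conditions $A_p$ and $B_p$ have densities $\alpha(p)=\kappa(p-1)/p^2$ and $\beta(p)=\rho(p)(p-1)/p^2$ in $\FF_p^2$.
\end{lemma}
\begin{proof}
This is clear for $\ell=3$. For $\ell=5,7$, the form $G$ is a product of $\kappa$ linear forms that remain pairwise independent modulo $p$. The monic polynomial $F(t,1)$ is irreducible of discriminant $5^3$ or $7^4$. It therefore defines the maximal real subfield of $\Que(\zeta_\ell)$, and has $\rho(p)$ roots modulo $p$.
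\end{proof}

\noindent
By Mertens' theorem for arithmetic progressions, we have for either sign
\begin{equation}
\label{mertens}
\sum_{p\le x}\alpha(p)=\kappa\log\log x+O(1),\qquad
\sum_{\substack{p\le x\\ p\equiv\pm1\bmod\ell}}\beta(p)=\tfrac12\log\log x+\gamma_\pm+o(1),
\end{equation}
with constants $\gamma_\pm$. The primes at which an admissible character must be trivial thus outnumber those at which it may ramify.

\section{Characters of small conductor}
\label{S:small}

\noindent
Fix $0<\eps<1/20$, and let $X$ be large. Implied constants may depend on $\eps$. We put
\[
(V,D)=(4X^4,X^{3-\eps})\ \text{ for }\ell=3,\qquad (V,D)=(4X^2,X^{2-\eps})\ \text{ for }\ell=5,7.
\]
Then we have $\#\cB\sim V$, and $\#\Omega$ is asymptotic to $V$ or $V/\zeta(2)$, respectively. Write
\[
L=\log\log X,\qquad y=(\log X)^{10},\qquad z=X^{1/L^2},
\]
and let $\cP$ be the set of primes in $(y,z]$. Note that $\log\log z-\log\log y=L+O(\log L)$.

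\begin{lemma}
\label{lemma:turan}
Let $S$ be a set of primes $p\le X^{1/10}$ different from $\ell$. Let $N(a,b)$ count the $p\in S$ for which $A_p$ holds, and put $\mu=\sum_{p\in S}\alpha(p)$. Then the mean of $(N-\mu)^2$ over $\cB$ is $O(\mu+1)$, with an absolute constant. The same holds for $B_p$ and $\beta$.
\end{lemma}
\begin{proof}
A residue class modulo $e\le X$ contains a fraction $e^{-2}+O((eX)^{-1})$ of $\cB$. A condition at one prime $e=p$, or at two primes with product $e$, consists of $O(e)$ classes. Its frequency in $\cB$ therefore differs from its density by $O(1/X)$. On expanding the square we find a mean of at most $\mu+O(X^{-4/5})$.
\end{proof}

\noindent
For $(a,b)\in\Omega$, let $s$ be the number of $p\in\cP$ for which $A_p$ holds. Let $t$ be the number of all primes congruent to $1$ modulo $\ell$ that divide $F$. We call $(a,b)$ \emph{typical} if $|s-\kappa L|\le L/10$ and $t\le3L/5$. A typical pair has
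\begin{equation}
\label{typical}
s-t\ge3L/10\qquad\text{and}\qquad s+t\le4L.
\end{equation}
Almost all pairs are typical. For $s$ this follows from \eqref{mertens} and Lemma \ref{lemma:turan}. For $t$ we use in addition that $F$ has at most $30$ prime factors above $X^{1/10}$, and that the number of primes $p\le X^{1/10}$ dividing both $a$ and $b$ has bounded mean.

The next lemma distributes the pairs with $c\mid F$ over residue classes. Its average over lattices is a standard device for binary forms, as in \cite{Daniel}.

\begin{lemma}
\label{lemma:level}
For each squarefree $c$ coprime to $\ell$, there is a collection $\cL(c)$ of $\rho(c)$ subsets $\Lambda\subset\Zee^2$, with numbers $R(\Lambda)$, for which the following hold.
\begin{enumerate}
\item A pair in $\Omega$ lies in exactly one $\Lambda\in\cL(c)$ if $c\mid F$, and in none otherwise.
\item For $e$ coprime to $c$, every class modulo $e$ contains $V/(ce^2)+O(R(\Lambda))$ elements of $\Lambda\cap\cB$.
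\item We have $\sum_{c\le D}\sum_{\Lambda\in\cL(c)}R(\Lambda)\ll VX^{-\eps/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=3$, take the single set $\Lambda=\{(a,b):c\mid F\}$. In (2) there are $2X/e+O(1)$ choices for $a$, each of which confines $b$ to one class modulo $ce$. So we can take $R(\Lambda)=X+X^3/c$, and (3) follows.

For $\ell=5,7$, take the lattices $a\equiv rb\bmod c$, with $r$ ranging over the roots of $F(r,1)$ modulo $c$. They satisfy (1), as a coprime pair with $c\mid F$ has $\gcd(b,c)=1$. Let $m(\Lambda)\le2\sqrt c$ be the length of a shortest non-zero vector of $\Lambda$. In (2) we count the points of a coset of $e\Lambda$ in a square, so we can take $R(\Lambda)=1+X/m(\Lambda)$.

A non-zero vector $u$ of length at most $2\sqrt D$ has $F(u)\ne0$, and it lies in $\Lambda\in\cL(c)$ only if $c$ divides $F(u)$. By the divisor bound it lies in at most $X^{o(1)}$ of our lattices. The sum in (3) is therefore at most
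\[
X^{o(1)}\Big(D+\sum_{0<|u|\le2\sqrt D}X/|u|\Big)\le X^{2-\eps/2+o(1)}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:small}
The number of typical pairs that have an admissible character $\chi$ with $c(\chi)\le D$ is $O(V(\log X)^{-3/10})$.
\end{theorem}
\begin{proof}
Fix a character $\chi$ of order $\ell$ with $c=c(\chi)\le D$, and a set $\Lambda\in\cL(c)$. Let $\cP_c$ be the set of primes in $\cP$ that do not divide $c$. The omitted primes have $\sum1/p\ll(\log X)/y=o(1)$.

The \emph{pattern} of $(a,b)\in\Lambda\cap\cB$ is the pair of disjoint sets
\[
I=\{p\in\cP_c:A_p\text{ holds}\},\qquad
J=\{p\in\cP_c:p\equiv1\bmod\ell\text{ and }B_p\text{ holds}\}.
\]
Call it \emph{short} if $\#I+\#J\le4L$. Put $\beta_1(p)=\beta(p)$ for $p\equiv1\bmod\ell$ and $\beta_1(p)=0$ otherwise, and let $g(p)=\alpha(p)+\beta_1(p)\le6/p$.

To count the pairs with a given short pattern, we impose the conditions at the primes in $I\cup J$ and sift by the other primes of $\cP_c$. Selberg's upper bound sieve \cite[Theorem 4.1]{HR} bounds the result by a constant times the expected main term, plus the remainders for the sifting moduli $d\le z^2$ weighted by $3^{\omega(d)}$. All moduli involved are at most $z^{4L+2}=X^{o(1)}$. We also have $\sum_{p\in I\cup J}g(p)=o(1)$. By Lemma~\ref{lemma:level}(2), the number of pairs is therefore
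\begin{equation}
\label{pattern}
\ll\frac Vc\prod_{p\in I}\alpha(p)\prod_{p\in J}\beta_1(p)\prod_{p\in\cP_c}(1-g(p))+X^{o(1)}R(\Lambda).
\end{equation}

Give a pair the weight $W_\chi=\ell^{\#I-\#J}$ if $\chi$ is trivial on $I$, and $W_\chi=0$ otherwise. There are $X^{o(1)}$ short patterns, each of weight at most $X^{o(1)}$. Summing \eqref{pattern} over them and using $1+u\le e^u$, we see that the pairs with a short pattern have total weight
\begin{equation}
\label{weight}
\ll\frac Vc\exp\Big(\sum_{p\in\cP_c}\alpha(p)\sum_{j=1}^{\ell-1}\chi^j(p)-\Big(1-\frac1\ell\Big)\sum_{p\in\cP_c}\beta_1(p)\Big)+X^{o(1)}R(\Lambda).
\end{equation}
Here we used that $\sum_{j=1}^{\ell-1}\chi^j(p)$ equals $\ell-1$ if $\chi(p)=1$, and $-1$ otherwise.

The characters $\chi^j$ are non-principal, so GRH gives
\[
\sum_{p\le x}\chi^j(p)\log p\ll\sqrt x\,\log^2(xX).
\]
By partial summation from $y$ onwards, the first sum in \eqref{weight} is $O(1)$. The second sum is $L/2+O(\log L)$ by \eqref{mertens}. Hence \eqref{weight} is at most
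\begin{equation}
\label{weight2}
\frac Vc\,L^{O(1)}e^{-(1-1/\ell)L/2}+X^{o(1)}R(\Lambda),
\end{equation}
uniformly in $\chi$ and $\Lambda$.

Now suppose that $\chi$ is admissible for a typical pair. This pair lies in some $\Lambda\in\cL(c)$. The primes counted by $s$ do not divide $F$, so we have $\#I=s$, and $\chi$ is trivial on $I$. We also have $\#J+\omega(c)\le t$. By \eqref{typical}, the pattern is short and
\[
\ell^{-\omega(c)}W_\chi\ge\ell^{s-t}\ge\ell^{3L/10}.
\]
Multiply \eqref{weight2} by $\ell^{-\omega(c)}$ and sum over all $\chi$ and $\Lambda$. For each $c$ there are at most $\ell(\ell-1)^{\omega(c)}$ characters and $\kappa^{\omega(c)}$ sets. By Lemma \ref{lemma:level}(3), the number $N$ of pairs in the theorem satisfies
\[
\ell^{3L/10}N\ll VL^{O(1)}e^{-(1-1/\ell)L/2}
\prod_{\substack{p\le D\\p\equiv1\bmod\ell}}\Big(1+\Big(1-\frac1\ell\Big)\frac\kappa p\Big)+VX^{-\eps/4}.
\]
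The product is $O(e^{(1-1/\ell)L/2})$, so the right hand side is at most $VL^{O(1)}$. As we have $\log\ell>1$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{S:proof}

\noindent
It remains to keep $c(\chi)$ below $D$. The prime factors $p\equiv-1\bmod\ell$ of $F$ do this for us: they cannot divide $c(\chi)$, so each of them gives a bound
\begin{equation}
\label{cbound}
c(\chi)\le|F|/p
\end{equation}
for all admissible $\chi$ at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First take $\ell=3$ or $\ell=5$. Apply Lemma \ref{lemma:turan} to the conditions $B_p$ for the primes $p\equiv-1\bmod\ell$ in $(X^{2\eps},X^{1/10}]$. By \eqref{mertens}, we have
\[
\mu=\tfrac12\log(1/(20\eps))+o(1).
\]
For small $\eps$, the proportion of pairs for which none of these primes divides $F$ is $O(1/\mu)$, with an absolute constant. We have $|F|\le28X^3$ for $\ell=3$ and $|F|\le13X^2$ for $\ell=5$. For all other pairs, \eqref{cbound} therefore gives $c(\chi)\le D$ for every admissible~$\chi$.

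Almost all pairs are typical. By Lemma \ref{lemma:admissible} and Theorem \ref{thm:small}, the pairs with $\Sel_\varphi\ne0$ thus have upper density $O(1/\log(1/\eps))$. Now let $\eps$ tend to $0$.

For $\ell=7$ we have $|F|\le15X^3$, and we need a larger prime. Let $S$ be the set of primes $p\equiv-1\bmod7$ in $(X^{1+2\eps},D]$. If a prime in $S$ divides $F$, then \eqref{cbound} again gives $c(\chi)\le D$.

Take $p\in S$ and $\Lambda\in\cL(p)$. For $e\le X$ we have $\Lambda\cap e\Zee^2=e\Lambda$, and the number of non-zero points of $e\Lambda$ in $\cB$ is
\[
\frac V{pe^2}+O\Big(\frac X{e\,m(\Lambda)}\Big).
\]
For $e\,m(\Lambda)\le2X$ this is the usual lattice point estimate. Otherwise there are no such points, and the main term is absorbed by the error term since $m(\Lambda)^2\le4p$. By M\"obius inversion, $\Lambda\cap\cB$ contains $V/(\zeta(2)p)+O(R(\Lambda)\log X)$ coprime pairs. All of them are in $\Omega$, as a coprime pair with $G=0$ has $F=\pm1$.

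By Lemma \ref{lemma:level}, the number of primes in $S$ that divide $F$ has mean
\[
\sum_{p\in S}\frac3p+o(1)=\frac12\log\frac{2-\eps}{1+2\eps}+o(1)
\]
over $\Omega$. This number never exceeds $2$, so the proportion of pairs for which it is positive is at least half the mean. We conclude as before, and on letting $\eps$ tend to $0$ we find that $\Sel_\varphi$ vanishes with lower density at least $\frac14\log2$.

Finally, $\Sel_\varphi=0$ implies $E(\Que)=\varphi[E'(\Que)]$. For $p\nmid\ell FG$, the reduction of $E(\Que)$ then lies in $\varphi[E'(\FF_p)]$. This subgroup has index $\ell$, since $E(\FF_p)$ and $E'(\FF_p)$ have the same order and $\bar T$ has order $\ell$.
\end{proof}

\begin{remark}
We expect the proportion to tend to $1$ for $\ell=7$ as well. Our argument does not reach conductors between $X^2$ and $X^3$, which exceed the number of curves in the family.
\end{remark}

\section{Locally 3-imprimitive generators}
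\label{S:three}

\noindent
In this section we take $\ell=3$. To produce points of infinite order, we first study the root number $w=-\prod_pw_p$ of $E'$. As in Helfgott's work \cite{Helfgott}, this reduces to an average of the Liouville function $\lambda$.

\begin{lemma}
\label{lemma:root}
The mean of $w$ over $\Omega_3(X)$ tends to $0$.
\end{lemma}
\begin{proof}
Let $p>3$ be a prime not dividing $\gcd(a,b)$. For $p\nmid bF$ we have $w_p=1$. For $p\mid b$ the reduction is split multiplicative, so $w_p=-1$. For $p\mid F$ we have $c_4\equiv a^4/9$ and $-c_6\equiv-a^6/27$ modulo $p$. The reduction is then multiplicative, and $w_p=-\psi(p)$ for the non-trivial character $\psi$ modulo $3$.

Fix $Y>3$. Discard the pairs for which some prime $p>Y$ satisfies $p\mid\gcd(a,b)$, $p^2\mid b$ or $p^2\mid F$. As $F$ is linear in $b$, these form a proportion $O(1/Y)+o(1)$. For the other pairs we have
\[
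w=h(a,b)\,\lambda(|b|)\,\lambda(|F|)\sgn(F),
\]
with
\[
h(a,b)=-\psi\Big(F\prod_{p\le Y}p^{-\ord_pF}\Big)\prod_{p\le Y}(-1)^{\ord_p(bF)}w_p .
\]
The local root number $w_p$ is a $p$-adically locally constant function of the coefficients wherever the discriminant is non-zero \cite{Helfgott}. So $h$ is locally constant on an open subset of full measure of $\prod_{p\le Y}\Zee_p^2$. Outside a further proportion $1/Y+o(1)$ of the pairs, it therefore only depends on $(a,b)$ modulo some integer $n=n(Y)$.

As $Y$ is arbitrary, it suffices to show that the sum $\Sigma$ of $\lambda(|b|)\lambda(|F|)\sgn(F)$ over the pairs in a fixed class $(a_0,b_0)$ modulo $n$ is $o(X^4)$. With $\mathbf e(u)=e^{2\pi iu}$, put
\begin{gather*}
f_1(\xi)=\sum_{\substack{|a|\le X\\a\equiv a_0}}\mathbf e(a^3\xi),\qquad
f_2(\xi)=\sum_{\substack{0<|b|\le X^3\\b\equiv b_0}}\lambda(|b|)\,\mathbf e(-27b\xi),\\
f_3(\xi)=\sum_{0<|k|\le28X^3}\lambda(|k|)\sgn(k)\,\mathbf e(-k\xi).
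\end{gather*}
Then we have $\Sigma=\int_0^1f_1f_2f_3\,d\xi$. The classical tenth moment estimate for cubes gives $\int|f_1|^{10}\ll X^7$ \cite[Chapter 2]{Vaughan}; the congruence on $a$ only removes solutions from the equation that this moment counts. Parseval's identity gives $\int|f_j|^2\ll X^3$ for $j=2,3$. Davenport's estimate \cite{Davenport} gives $\sup|f_3|=o(X^3)$. By H\"older's inequality,
\[
|\Sigma|\le\|f_1\|_{10}\,\|f_2\|_2\,\|f_3\|_{5/2}\ll X^{7/10}\cdot X^{3/2}\cdot X^{6/5}\sup|f_3|^{1/5}=o(X^4).\qedhere
\]
\end{proof}

\noindent
We combine the lemma with three results on $2$-Selmer groups, in the manner of Bhargava and Shankar.
\begin{enumerate}
\item[(a)] The mean of $\#\Sel_2(E')$ over the curves $y^2+axy+by=x^3$, ordered by the height $\max(a^{12},b^4)$, has upper limit at most $3$ \cite{BH}.
\item[(b)] For an elliptic curve over $\Que$, the corank $r$ of the $2^\infty$-Selmer group satisfies $(-1)^r=w$ \cite{Monsky}.
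\item[(c)] If $r=1$, then the Mordell--Weil rank is $1$ \cite{OpenAI}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We first show that $E(\Que)$ is torsion-free for all but $O(X^2)$ pairs. The $3$-division field of $E$ is $\Que(\zeta_3,\sqrt[3]b)$ by \cite[Section 6]{JPS}. A rational point of order $3$ would give $E[3]\cong\mu_3\times\Zee/3\Zee$, and force $b$ to be a cube.

Torsion of order prime to $3$ is shared by $E$ and $E'$. If there is any, Mazur's theorem shows that $E'$ has a point of order $2$, so $4x^3+(ax+b)^2$ has a rational root. Writing this root as $x=-k^2/4$, we find $4b=k^3+ak^2$ for a suitable sign of $k$. Then $k$ is an integer of size $O(X)$, which leaves $O(X^2)$ pairs.

For the remaining pairs, the Cassels--Tate pairing shows that $\dim\Sel_2(E')-r$ is even and non-negative. By (b) and Lemma \ref{lemma:root}, this dimension is odd for a proportion $1/2+o(1)$ of the curves. Let $\eta$ be the proportion for which it equals $1$. Then (a) gives
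\[
\tfrac12+2\eta+8(\tfrac12-\eta)\le3+o(1),
\]
so we have $\eta\ge1/4+o(1)$. These curves have $r=1$, and (c) gives $E(\Que)\cong\Zee$. By Theorem \ref{thm:main}, the generator is locally $3$-imprimitive for almost all of them. It is non-trivially so, as $E(\Que)$ has no $3$-torsion.
\end{proof}

\section{Points without an obstruction}
\label{S:conditional}

\noindent
From now on $E/\Que$ is a fixed curve without CM, $P\in E(\Que)$ has infinite order, and $\ell$ ranges over all primes. Implied constants depend on $E$ and $P$.

As in \cite[Section 2]{JPS}, the group $G_\ell=\Gal(\Que(\ell^{-1}P)/\Que)$ acts on the $3$-dimensional $\FF_\ell$-vector space $V_\ell=\langle\ell^{-1}P\rangle/\langle P\rangle$, which contains $E[\ell]$. For all large $\ell$ it is the full affine group $\Aff_2(\FF_\ell)$, by theorems of Serre and Bashmakov (see \cite{LT}). Write $i(p)=[E(\FF_p):\langle\bar P\rangle]$. For primes $p\ne\ell$ of good reduction, it is shown in \cite{JPS} that
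\begin{equation}
\label{rankcondition}
\ell\mid i(p)\quad\Longleftrightarrow\quad\rank(\Frob_p-1)\le1\ \text{ on }V_\ell .
\end{equation}
The primes $p$ for which $i(p)$ has no prime factor $\ell\le Y$ thus form a Chebotarev set~$S_Y$, up to finitely many primes. Its density $\delta_Y$ decreases with $Y$, and $\delta_{E,P}$ is the limit.

The next lemma applies GRH to a subfield of degree about $\ell^3$ of the division field, which itself has degree about $\ell^6$. Descending to a subfield in this way is a familiar device from \cite{Serre}.

\begin{lemma}
\label{lemma:medium}
For $\ell$ sufficiently large and $x\ge\ell$, we have
\[
\#\{p\le x:\ell\mid i(p)\}\ll\pi(x)/\ell^2+\ell\sqrt x\log x .
\]
\end{lemma}
\begin{proof}
The group $G_\ell$ acts transitively on the $\ell^3-\ell$ linear forms on $V_\ell$ that do not vanish on $E[\ell]$. Let $K$ be the corresponding number field of degree $\ell^3-\ell$. If the conditions in \eqref{rankcondition} hold, then $\Frob_p$ fixes at least $\ell^2$ linear forms, of which at most $\ell$ vanish on $E[\ell]$. So $K$ has at least $\ell^2-\ell$ primes of norm $p$.

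The normal closure of $K$ has degree at most $\ell^6$ and is unramified outside $\ell$ and the primes of bad reduction. Hensel's bound gives $\log|\Delta_K|\ll\ell^3\log\ell$ \cite[Section 1]{Serre}. By GRH for $\zeta_K$, the number of primes of $K$ of norm at most $x$ is $O(\pi(x)+\ell^3\sqrt x\log x)$ \cite[Th\'eor\`eme 4]{Serre}. Divide by $\ell^2-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
Take $Y$ large and $\eps>0$ small, with $2/3+\eps\le\theta$. We remove from $S_Y$ the primes $p\le x$ for which $i(p)$ has a prime factor $\ell>Y$, distinguishing three ranges.

The primes $Y<\ell\le x^{1/4-\eps}$ remove $O(\pi(x)/Y)+o(\pi(x))$ primes, by Lemma \ref{lemma:medium}.

If $i(p)$ has a prime factor $\ell>x^{2/3+\eps}$, then $\bar P$ has order $m\le2x^{1/3-\eps}$, and $p$ divides the denominator of the first coordinate of $mP$. The logarithm of this denominator is $O(m^2)$. Summing over $m$, we find $O(x^{1-3\eps})$ such primes.

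For $x^{1/4-\eps}<\ell\le x^{2/3+\eps}$, we only use that $\ell$ divides $\#E(\FF_p)$. By Hypothesis H, this range removes at most
\[
\Big(\log\frac{2/3+\eps}{1/4-\eps}+o(1)\Big)\,\delta_Y\,\pi(x)
\]
primes from $S_Y$.

The remaining primes have $i(p)=1$. Letting $x\to\infty$, then $\eps\to0$ and $Y\to\infty$, we obtain the lower density $(1-\log\frac83)\,\delta_{E,P}$. The factor $1-\log\frac83=0.0191\ldots$ exceeds $1/53$.
\end{proof}

\end{document}
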